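# Flip-graph moduli spaces of cylinders and pairs of pants

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study flip-graphs of triangulations, up to homeomorphism, of surfaces with many vertices on each of several boundary curves. We find the exact diameter for every cylinder. When one curve has a single vertex, our formula corrects the published value, which is too large by one if the other curve has an even number $n\ge4$ of vertices. We also find the diameter for every pair of pants, up to an absolute additive constant. The lower bounds come from a function on triangulations that makes the contributions of different boundary curves add up.

## 1. Introduction

Two triangulations of a surface $\Sigma$ with prescribed vertices are related by a flip when they differ in exactly one arc. The resulting graph is usually infinite. Its quotient by the homeomorphisms that fix the vertices is a finite graph, the *modular flip-graph* $\mathcal{MF}(\Sigma)$. For a disc with $n$ boundary vertices, this is the graph of the associahedron, whose diameter is $2n-10$ for $n>12$ [5, 6].

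Parlier and Pournin [2] studied the diameter when the number $n$ of vertices grows on one privileged boundary curve. Their two sharp results concern the cylinder $\Gamma_n$ and the pair of pants $\Pi_n$ whose other boundary curves have one vertex each. They give the diameter as $\lfloor 5n/2\rfloor-2$ for the first and $3n+O(1)$ for the second. Later work treats once-punctured discs [4], one-holed surfaces [3] and non-orientable surfaces [1], always with one privileged curve. The case of several such curves is among the questions raised at the end of [2].

We remove the single-vertex hypothesis from both results. Set
$$
D(2)=3,\qquad D(n)=\left\lfloor \tfrac52(n-1)\right\rfloor\quad\text{for } n\neq2 .
$$

**Theorem 1.1.** *Let $\Gamma_{p,q}$ be the cylinder with $p$ and $q$ vertices on its boundary curves. For all $p,q\ge1$,*
$$
\operatorname{diam}\mathcal{MF}(\Gamma_{p,q})=D(p)+D(q).
$$

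For $\Gamma_n=\Gamma_{n,1}$ this agrees with [2, Theorem 1.4] when $n$ is odd or equal to $2$. For even $n\ge4$ it gives $5n/2-3$, one less than the value stated there. Remark 3.5 checks the case $n=4$ directly and locates the gap in the earlier proof.

**Theorem 1.2.** *Let $\Sigma$ be a pair of pants with $n_1,n_2,n_3$ vertices on its boundary curves. Write $N$ for the sum of these numbers and $M$ for their maximum. Then*
$$
\tfrac52N+\tfrac12M-18\le\operatorname{diam}\mathcal{MF}(\Sigma)\le\tfrac52N+\tfrac12M+24 .
$$

The lower bound in Theorem 1.1 is a special case of the following.

**Theorem 1.3.** *Let $\Sigma$ be an orientable surface whose boundary curves carry $n_1,\dots,n_k$ vertices. Unless $\Sigma$ is a disc with at most one interior vertex,*
$$
\operatorname{diam}\mathcal{MF}(\Sigma)\ge D(n_1)+\dots+D(n_k).
$$

Our lower bounds for a single curve use the contraction method of [5] and the pairs of triangulations introduced in [2]. Adding these bounds is not automatic, since one flip can make progress on two curves at once. We show that it then makes only half a unit of progress on each, if progress is measured suitably.

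Section 2 sets up the tools, and Section 3 contains the upper bounds. Sections 4 and 5 give lower bounds for $\Gamma_n$ and $\Pi_n$, which are combined in Section 6. We end with some consequences and questions. Statements from [2] are numbered as in its arXiv version.

## 2. Preliminaries

### 2.1. Basic setup

Surfaces are compact, connected and orientable, with non-empty boundary. They have finitely many vertices, at least one on each boundary curve. Arcs are taken up to isotopy, and loops and multiple arcs are allowed. The graph $\mathcal{MF}(\Sigma)$ is the quotient of the flip-graph by the orientation-preserving homeomorphisms that fix every vertex. Its distance is denoted by $d$. We lift paths in this graph to sequences of actual triangulations, so the last term is only prescribed up to homeomorphism.

The vertices cut the boundary into *boundary arcs*. Each boundary arc $\alpha$ is a side of one triangle, the triangle *on* $\alpha$, whose third corner is the *apex* of $\alpha$. A flip is *at* $\alpha$ if it changes this triangle, that is, if $\alpha$ is a side of its quadrilateral. An *ear at* $v$ is a triangle containing both boundary arcs at $v$.

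Assume that $\Sigma$ is not a disc without interior vertices. An arc is *parallel* to a boundary curve $\gamma$ if it is a boundary arc of $\gamma$, or if it has both ends on $\gamma$ and cuts off a disc without interior vertices. It *covers* that disc. In a triangulation, every parallel interior arc covers an ear, and a triangle with two sides parallel to $\gamma$ has three. The parallel arcs covered by no other are *exposed*, and so are their endpoints. The exposed arcs form a cycle around $\gamma$.

A boundary curve with one vertex is a *hole*, and is named after that vertex. Thus $\Gamma_n$ has an *outer curve* and a hole $c$, while $\Pi_n$ has an outer curve and two holes $a$ and $b$. A *bigon* is a copy of $\Gamma_2$ bounded by two arcs of a triangulation. We use two elementary facts.

**(F1)** [6] In a triangulated polygon, the fan at a corner can be reached by flipping once each diagonal not incident to that corner.

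**(F2)** [2, Section 2.2] The graph $\mathcal{MF}(\Gamma_1)$ is a point, and $\mathcal{MF}(\Gamma_2)$ is a path of length three. The ends of this path are the two triangulations with a loop at an outer vertex. Flipping the loop at $v$ gives the triangulation in which both outer arcs have apex $c$ and the hole has apex $v$.

### 2.2. Contracting boundary arcs

Contracting a boundary arc with distinct endpoints collapses the triangle on it and produces a triangulation with one vertex fewer. Write $T/E$ for the result of contracting a set $E$ of boundary arcs. This induces a surjection between modular flip-graphs that sends each flip to a flip or to a point [2, Section 2.2]. In particular, adding boundary vertices does not decrease the diameter.

We say that $E$ *absorbs* a flip if the flip is sent to a point. This happens in the following two situations:

- a side of its quadrilateral collapses, as for a flip at an arc of $E$;
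- the flip takes place in a bigon one of whose sides collapses, by (F2).

If $E$ absorbs $f$ flips of a path of length $\ell$ from $U$ to $V$, then
$$
\ell\ge f+d(U/E,V/E).\tag{1}
$$

### 2.3. Zigzags and ears

Glue triangles $t_0,\dots,t_{n-1}$ in a row, where $t_i$ has sides
$$
\alpha_i=v_{i-1}v_{i+1},\qquad \beta_i=v_{i-1}v_i,\qquad \beta_{i+1}=v_iv_{i+1}.
$$
Identify $v_{-1}$ with $v_0$ and $v_n$ with $v_{n-1}$, so that $\beta_0$ and $\beta_n$ become loops. The arcs $\alpha_i$ form the outer curve, whose vertices appear in the order $v_0,v_2,v_4,\dots,v_5,v_3,v_1$. We obtain the following triangulations of $\Gamma_n$ and $\Pi_n$, which come from [2].

- For $A_n^-$, fill $\beta_0$ with a triangulated $\Gamma_1$ and shrink $\beta_n$ to a point, collapsing $t_{n-1}$. For $A_n^+$, exchange the roles of the two loops.
- For $B_n^-$, fill both loops with a triangulated $\Gamma_1$, putting $a$ inside $\beta_0$ and $b$ inside $\beta_n$. For $B_n^+$, exchange the holes.

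Up to relabelling and reflection, contracting $\alpha_0$ or $\alpha_{n-1}$ turns each pair into the corresponding pair for $n-1$. Contracting $\alpha_i$ and $\alpha_{i+1}$ gives the pair for $n-2$. We call two such arcs *successive*.

Suppose that an outer arc $\alpha$ has its apex on the outer curve. The triangle on $\alpha$ then has two *wings*, one at each endpoint of $\alpha$: the possibly empty parts of the surface behind its two other sides. A flip at $\alpha$ that keeps the apex on the outer curve enlarges one wing and shrinks the other. Hence:

**(W)** Moving a hole to the other wing takes at least one flip at $\alpha$. Exchanging two holes that lie in different wings takes at least two.

The next lemma adapts the arguments about ears in [2, Sections 2.2 and 5.1].

**Lemma 2.1.** *Let $n\ge5$. Consider a path from $A_n^-$ to $A_n^+$, with $\nu=1$ and $2\le j\le n-3$, or from $B_n^-$ to $B_n^+$, with $\nu=2$ and $1\le j\le n-2$. If some triangulation on the path has an ear at $v_j$, then two successive arcs absorb at least $4+\nu$ flips.*

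*Proof.* Both ends of the path contain $t_{j-1}$, $t_j$ and $t_{j+1}$. The boundary arcs at $v_j$ are $\alpha_{j-1}$ and $\alpha_{j+1}$.

Consider the part of the path up to the first appearance of the ear. Its last flip is at both of these arcs. Just before that flip, their triangles share an arc at $v_j$, which they do not at the start. So in this part each of the two arcs has at least one flip, and one of them has at least two. The same holds after the last appearance of the ear.

If one of the two arcs has four flips in all, contract it. By (W), the contracted path has at least $\nu$ flips at $\alpha_j$, and we are done.

Otherwise both arcs have exactly three flips. In the first part, one of them, $\alpha$, has one flip, and the other, $\alpha'$, has two. The first flip at $\alpha'$ makes its triangle adjacent to the still unchanged triangle on $\alpha$. It must therefore exchange the diagonals of the quadrilateral formed by $t_j$ and the initial triangle on $\alpha'$.

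After this flip, the apex of $\alpha_j$ is the endpoint of $\alpha'$ other than $v_j$, and the holes are still in their initial wings. Contract $\alpha$, absorbing three flips. The contracted path has a flip at $\alpha_j$ up to this moment, because the apex has changed. By (W), it has $\nu$ more afterwards. ∎

## 3. Upper bounds

### 3.1. Upper bounds for cylinders

Identify the vertices on the boundary curves $\gamma_1,\gamma_2$ of $\Gamma_{p,q}$ with $\mathbb Z/p$ and $\mathbb Z/q$, and write $\|\cdot\|$ for cyclic distance. Put $\kappa(n)=\lfloor (n-1)/2\rfloor$. Then $D(n)=2n-2+\kappa(n)$, except that $D(2)$ is one larger. Two vertices of $\gamma_1$ are at distance at most $\kappa(p)$ unless they are antipodal, in which case their distance is $\kappa(p)+1$.

A *bridge* is an arc joining the two curves. The exposed vertices are the endpoints of bridges. A triangulation with $k_1$ and $k_2$ exposed vertices on the two curves has $k_1+k_2$ bridges. It also has $p-k_1$ interior arcs parallel to $\gamma_1$ and $q-k_2$ parallel to $\gamma_2$. Let $\deg_T(y)$ count the interior arcs of $T$ incident to $y$.

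Suppose that $q\ge2$ and $y\in\gamma_2$. For $x\in\gamma_1$ and $0<i<q$, let $S_y(x,i)$ be the following triangulation. All its interior arcs are incident to $y$. One of them is a loop, and the two triangles along this loop have third corners $x$ and $y+i$. One flip changes $x$ or $i$ by one, so
$$
d\big(S_y(x,i),S_y(x',i')\big)\le\|x-x'\|+|i-i'|.\tag{2}
$$

**Lemma 3.1.** *Let $T$ be a triangulation with $k_1$ exposed vertices on $\gamma_1$.*

1. *If $T$ has a bridge from $x$ to $y+i$ with $0<i<q$, then $d(T,S_y(x,i))\le p+q-\deg_T(y)$.*
2. *If $T$ has a bridge from $x$ to $y$, then $d(T,S_y(x,i))\le p+q-1$ for $i\in\{1,q-1\}$.*
3. *Suppose that $y$ is the only exposed vertex of $\gamma_2$, and that the loop at $y$ faces $x\in\gamma_1$. Then $d(T,S_y(x,i))\le p-k_1+q-2$ for $i\in\{1,q-1\}$. If $q\ge3$, the inequality is strict for at least one of these two values.*

*Proof.* Cutting along a bridge gives a polygon with $p+q-1$ diagonals. For (1), form the fan at $y$ and then flip the bridge. For (2), form the fan at either copy of $y$.

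For (3), turn the $p-k_1$ interior arcs parallel to $\gamma_1$ into bridges, using one flip each. The polygon covered by the loop has $q-2$ diagonals. Form its fan at either end of the loop. If $q\ge3$, one of these ends is already incident to a diagonal. ∎

Now fix triangulations $U$ and $V$. Let $k_1,k_2$ and $l_1,l_2$ be their respective numbers of exposed vertices.

**Lemma 3.2.** *Suppose that $q\ge2$ and $k_2=1$. If $p=1$ or $k_1+l_1\ge3$, then $d(U,V)\le D(p)+D(q)$.*

*Proof.* Take $x$ and $y$ as in Lemma 3.1(3) for $U$. Let $x'z$ be any bridge of $V$, with $x'\in\gamma_1$. We claim that
$$
d(U,V)\le 2p-k_1+\|x-x'\|+D(q)-1.\tag{3}
$$
If $z=y$, this follows from inequality (2) and parts (2) and (3) of Lemma 3.1. If $z=y+j\ne y$, parts (1) and (3) give
$$
d(U,V)\le 2p-k_1+\|x-x'\|+2q-2+\min(j-1,q-1-j).
$$
This is the claim when $q=2$. For $q\ge3$, the minimum is at most $\kappa(q)-1$ unless $j=q/2$. In that case both terms of the minimum equal $\kappa(q)$, and the strict inequality in part (3) saves the missing flip.

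It remains to arrange that $\|x-x'\|\le\kappa(p)+k_1-1$. This is automatic if $p=1$ or $k_1\ge2$. Otherwise $l_1\ge2$, and we choose $x'$ not antipodal to $x$. ∎

**Lemma 3.3.** *If $k_1,k_2,l_1,l_2\ge2$, then $d(U,V)\le D(p)+D(q)$.*

*Proof.* By symmetry, assume that $k_1+l_1\ge k_2+l_2$. No arc is a loop, so
$$
\sum_{y\in\gamma_2}\big(\deg_U(y)+\deg_V(y)\big)=4q+k_1+l_1-k_2-l_2\ge4q .
$$
For $y\in\gamma_2$, let $\Delta(y)$ be the minimum of $\|x-x'\|+|i-i'|$ over the bridges of $U$ from $x$ to $y+i$ and of $V$ from $x'$ to $y+i'$, with $0<i,i'<q$. Apply Lemma 3.1(1) and inequality (2), and average over $y$:
$$
d(U,V)\le2(p+q)-4+\frac1q\sum_y\Delta(y).
$$
If $q=2$, then $\Delta(y)\le\kappa(p)+1$ and we are done. For $q\ge3$, since distances are integers, it suffices to prove that
$$
\sum_y\Delta(y)<q\big(\kappa(p)+\kappa(q)+1\big).\tag{4}
$$

We first find bridges $xz$ of $U$ and $x'z'$ of $V$ with $\|x-x'\|\le\kappa(p)$ and $\|z-z'\|\le\kappa(q)$. The bridges of each triangulation form a connected bipartite graph that is not a star, and so contain a path with three edges. In particular, $U$ has two bridges $x_1z_1$ and $x_2z_2$ with no common endpoint. A bridge of $V$ that is unsuitable for both must join the antipodes of $x_1$ and $z_2$, or those of $x_2$ and $z_1$. Since the bridges of $V$ have at least three different pairs of endpoints, one of them is suitable.

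If $z=z'$, then $\Delta(y)\le\kappa(p)$ for $y\ne z$ and $\Delta(z)\le\kappa(p)+q-1$, which gives (4). Otherwise, after a reflection, $z'=z+s$ with $1\le s\le\kappa(q)$. Our two bridges give

- $\Delta(y)\le\kappa(p)+s$ for $q-s-1$ vertices $y$;
- $\Delta(y)\le\kappa(p)+q-s$ for the $s-1$ vertices between $z$ and $z'$.

For $y=z$, use $x'z'$ and a bridge $\varepsilon$ of $U$ that avoids $z$. For $y=z'$, use $xz$ and a bridge $\varepsilon'$ of $V$ that avoids $z'$. In both cases $\Delta(y)\le(\kappa(p)+1)+(q-1-s)$. Therefore
$$
\sum_y\Delta(y)\le q\,\kappa(p)+2s(q-1-s)+q .
$$
This proves (4) unless $q$ is even, $s=q/2-1$, and all our estimates are equalities.

In that case $\varepsilon$ joins the antipode of $x'$ to $z-1$, and $\varepsilon'$ joins the antipode of $x$ to $z'+1$. Using $\varepsilon$ and $\varepsilon'$ together gives $\Delta(z)\le\kappa(p)+q-2-s$. So the estimate for $\Delta(z)$ was strict after all. ∎

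**Theorem 3.4.** *For all $p,q\ge1$, $\operatorname{diam}\mathcal{MF}(\Gamma_{p,q})\le D(p)+D(q)$.*

*Proof.* First let $p=1$ and $q\ge2$. Lemma 3.2 applies if $k_2=1$ or $l_2=1$. Otherwise we use the path of [2]: turn all interior arcs into bridges, then move the apex of the hole around $\gamma_2$, one flip per step. This takes at most
$$
(q-k_2)+(q-l_2)+\lfloor q/2\rfloor\le 2q-4+\lfloor q/2\rfloor\le D(q)
$$
flips. The case $q=1$ is symmetric, and $p=q=1$ is trivial.

Now let $p,q\ge2$. Suppose that $k_1=k_2=l_1=l_2=1$. The loop of $U$ at $\gamma_2$ cuts off a copy of $\Gamma_p$. In at most $D(p)$ flips there, we install the loop of $V$ at $\gamma_1$ and all the arcs it covers. That loop cuts off a copy of $\Gamma_q$, in which $D(q)$ flips finish the path.

If some but not all of the four numbers equal $1$, then Lemma 3.2 applies, possibly after exchanging the triangulations or the curves. If none does, use Lemma 3.3. ∎

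**Remark 3.5.** Here is a direct check that $\mathcal{MF}(\Gamma_4)$ has diameter at most $7$, and not $8$. The path just quoted from [2] has length at most $7$ unless the two triangulations have loops at opposite outer vertices. In that case each loop covers a pentagon, whose flip-graph has diameter $2$. Two flips in each triangulation thus produce the two arcs that join those vertices on either side of the hole. These arcs bound a bigon, in which three flips suffice.

The gap in [2] is in the proof of Lemma 4.3. There, Lemma 2.5 is applied to an ear that may be at the vertex called $a_n$. The two triangles of $A_n^+$ at that vertex share an arc, so the hypothesis of that lemma fails. This is Case 4 in the proof of Theorem 4.1 below.

### 3.2. Upper bounds for pairs of pants

As in [3], we cut the surface into a polygon, form a fan, and then move the cuts.

**Theorem 3.6.** *With the notation of Theorem 1.2, if all $n_i\ge3$, then the diameter is at most $\frac52N+\frac12M+8$.*

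*Proof.* A *cut system* is a pair of disjoint arcs $\sigma,\tau$ that connect the three boundary curves. One curve, the *middle* one, meets both arcs. Up to homeomorphism, a cut system is determined by the positions of its ends, including their order when two of them share a vertex. Every triangulation contains a cut system.

Choose cut systems in two given triangulations $U$ and $V$. Some curve, say $\gamma_1$, is the middle of neither. In both systems, let $\sigma$ be the arc that meets $\gamma_1$. Choose a shortest path along $\gamma_1$ between the two ends of these arcs, and a vertex $y\in\gamma_1$ off this path.

Cutting along a system that avoids $y$ gives a polygon with $N+4$ sides. Form its fan at $y$, then flip $\sigma$ and $\tau$. Call the result the *fan of the system*. It consists of the arcs from $y$ to the corners of the polygon and two loops at $y$, dual to $\sigma$ and $\tau$. Both $U$ and $V$ are within $N+3$ flips of the fans of their systems.

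We change a system in two ways.

- A *move* slides an end of a cut arc along a boundary arc that is adjacent to it in the polygon and does not contain $y$. This replaces one corner of the polygon and keeps both dual loops, so the fan changes by one flip.
- A *transfer* slides $\sigma$ along $\tau$ when the two are adjacent in the polygon, which changes the middle curve. It replaces one corner and the loop dual to $\tau$. The two fans differ only inside a pentagon, so they are at most two flips apart.

The end on $\gamma_1$ reaches its target in at most $n_1/2$ moves.

Suppose that both systems have the same middle curve $\gamma_2$. The end on $\gamma_3$ needs at most $n_3/2$ moves. The two ends on $\gamma_2$ must be displaced, without passing each other, by signed amounts $u$ and $v$ with $|u-v|\le n_2$. Adding the same multiple of $n_2$ to both, we may assume that $|u+v|\le n_2$. They then need $|u|+|v|\le n_2$ moves. In all, there are at most $(N+M)/2$ moves.

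Now suppose that the middle curves are $\gamma_2$ for $U$ and $\gamma_3$ for $V$. We make one transfer, along either side of $\tau$. The two ends on $\gamma_2$ divide it into two intervals, one for each side of $\tau$. The interval on the chosen side must be shrunk to a point before the transfer.

Let $z\in\gamma_2$ be the target of the end of $\tau$, and let $\ell$ be the length of an interval containing $z$. To shrink this interval, move both ends to $z$, which takes $\ell$ moves. To shrink the other one, keep the end nearer to $z$ fixed and make $n_2-\ell$ moves. After the transfer, at most $\ell/2$ further moves bring $\tau$ to $z$.

The costs on $\gamma_2$ of the two choices of side therefore sum to at most $3n_2/2$. Reversing time, their costs on $\gamma_3$ sum to at most $3n_3/2$. For the better side, the total number of moves is at most
$$
\tfrac12n_1+\tfrac34(n_2+n_3)\le\tfrac12(N+M).
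$$
In both cases, $d(U,V)\le2(N+3)+2+(N+M)/2$. ∎

Replacing each $n_i$ by $\max(n_i,3)$ increases this bound by at most $16$ and does not decrease the diameter. This proves the upper bound in Theorem 1.2.

## 4. Lower bounds for $\Gamma$

**Theorem 4.1.** *For all $n\ge1$, $d(A_n^-,A_n^+)\ge D(n)$.*

*Proof.* The cases $n\le2$ are (F2). For $n\ge3$, we show that every path from $A_n^-$ to $A_n^+$ has one of the following properties:

- $\alpha_0$ absorbs three flips;
- two successive arcs absorb five flips;
- $n\ge4$, and $\{\alpha_0,\alpha_1,\alpha_2\}$ absorbs eight flips, or seven if $n=4$.

By (1) and induction, this gives the bound $\lfloor5(n-1)/2\rfloor$.

In the universal cover, place the outer vertices at the integers, with $v_0=0$, $v_2=1$, $v_4=2$, $v_1=-1$ and $v_3=-2$. Parallel arcs become intervals $[i,j]$ with $j-i\le n$, defined up to translation by $n$. The apexes we need are as follows.

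| arc | lift | apex in $A_n^-$ | apex in $A_n^+$ |
|---|---|---|---|
| $\alpha_0$ | $[-1,0]$ | $-n$ | $1$ |
| $\alpha_1$ | $[0,1]$ | $n-1$ | $-1$ |
| $\alpha_2$ (for $n\ge4$) | $[-2,-1]$ | $1-n$ | $1$ |

Assume that $\alpha_0$ absorbs at most two flips. One flip cannot take its apex from $-n$ to $1$, because $[-n,1]$ is not an arc. So there are exactly two flips at $\alpha_0$, say $\varphi$ and then $\psi$, and $\alpha_0$ absorbs no others. Let $m$ be its apex in between. Either $\varphi$ removes $\beta_0$ and $m=c$, or it removes $\beta_1$ and $-n<m<-1$. The first two cases below follow [2, Lemmas 4.1 and 4.2].

*Case 1: $m=c$.* The flip $\psi$ is also at $\alpha_1$. Just before it, the triangles on $\alpha_0$ and $\alpha_1$ share an arc from $v_0$ to $c$.

Suppose that only one earlier flip is at $\alpha_1$. It changes the apex from $n-1$ to $c$, so it removes $\beta_1$. Until then, $\alpha_0$ and $\beta_1$ bound a bigon. All flips in this bigon are absorbed by $\alpha_0$, so exactly one has occurred, namely $\varphi$. By (F2), the triangle on the hole has apex $v_0$. Once $\beta_1$ is removed, that triangle separates the triangles on $\alpha_0$ and $\alpha_1$ at $v_0$. Neither of these changes before $\psi$, a contradiction.

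There are thus three flips at $\alpha_1$. After contracting $\alpha_1$, the apex of $\alpha_0$ still goes from the outer curve to $c$ and back. Hence $\{\alpha_0,\alpha_1\}$ absorbs five flips.

*Case 2: $m=1-n$.* The quadrilaterals of $\varphi$ and $\psi$ are $(-n,1-n,-1,0)$ and $(1-n,-1,0,1)$, so both flips are at $\alpha_1$. Between them, $[1-n,0]$ and $\alpha_1$ bound a bigon. It contains a loop at $v_0$ just after $\varphi$, and a loop at $v_2$ just before $\psi$. By (F2), three flips take place in it. So $\alpha_1$ alone absorbs five flips.

*Case 3: $1-n<m<-2$.* Just after $\varphi$, each of $[-n,m]$ and $[m,-1]$ covers an ear. These ears are at two non-adjacent vertices other than $v_0$ and $v_1$. Since $v_{n-2}$ and $v_{n-1}$ are adjacent, one of the ears is at some $v_j$ with $2\le j\le n-3$. Lemma 2.1 applies.

*Case 4: $m=-2$ and $n\ge4$.* The quadrilaterals of $\varphi$ and $\psi$ are $(-n,-2,-1,0)$ and $(-2,-1,0,1)$, so both flips are at $\alpha_2$. Just before $\varphi$, the apex of $\alpha_2$ is $-n$. Hence some earlier flip $\chi$ is at $\alpha_2$. The apex of $\alpha_1$ is positive just after $\varphi$ and equals $-2$ just before $\psi$. Hence some flip $\omega$ between them is at $\alpha_1$. If there is a fifth flip at $\alpha_1$ or $\alpha_2$, we are done, so assume there is none.

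Then $\chi$ has quadrilateral $(-n,1-n,-2,-1)$ and gives $\alpha_1$ the apex $n-2$. This apex is kept until $\omega$, whose quadrilateral is therefore $(-2,0,1,n-2)$. Its side $[-2,n-2]$ is a loop at $v_3$.

Between $\varphi$ and $\omega$, the arcs $[-2,0]$ and $[0,n-2]$ bound a bigon. In it, a loop at $v_0$ is replaced by a loop at $v_3$, which takes three flips. Together with $\chi,\varphi,\omega,\psi$, this gives seven flips absorbed by $\{\alpha_0,\alpha_1,\alpha_2\}$.

Finally, let $n\ge5$. The triangle $(-2,1,n-2)$ created by $\omega$ is not in $A_n^+$, which contains $(-2,1,2)$. A later flip destroys it. This flip is not $\psi$, and it has $[-2,1]$ as a side or a diagonal. It is an eighth absorbed flip. ∎

## 5. Lower bounds for $\Pi$

Call a flip in $\Pi_n$ *free* if both holes are sides of its quadrilateral. Let $\delta(U,V)$ be the least number of non-free flips on a path from $U$ to $V$ in $\mathcal{MF}(\Pi_n)$. Contracting outer arcs keeps free flips free, so (1) also holds for $\delta$ when only non-free flips are counted.

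The bound $d(B_n^-,B_n^+)\ge3n$ is proved in [2, Section 5]. We need a version for $\delta$, which we obtain by shortening that argument.

**Theorem 5.1.** *For all $n\ge1$, $\delta(B_n^-,B_n^+)\ge3n-12$.*

*Proof.* Let $n\ge5$. We show that on any path from $B_n^-$ to $B_n^+$, either one of $\alpha_0,\alpha_{n-1}$ absorbs three non-free flips, or two successive arcs absorb six. The theorem then follows by induction. Every flip counted here or in Lemma 2.1 has a side parallel to the outer curve or lies in a bigon, so none is free.

Suppose that a path has neither property. We obtain another such path by reversing it and either exchanging the names $a,b$ or reversing the indices of the $v_i$. By (W), there are exactly two flips at each of $\alpha_0$ and $\alpha_{n-1}$.

*Step 1: there are no ears.* Lemma 2.1 excludes ears at $v_1,\dots,v_{n-2}$. Let $t$ be the triangle on $\alpha_0$ between its two flips, and suppose that its apex is on the outer curve. Flipping $\beta_0$ would give the apex $a$, so the first flip removes $\beta_1$. The wing of $t$ at $v_0$ therefore contains $a$. By time reversal, it also contains $b$.

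In particular, $t$ is not an ear at $v_0$. So no ear ever appears at $v_0$ or, by symmetry, at $v_{n-1}$. But the other wing of $t$ contains no hole, so $t$ is an ear or one of its sides covers an ear. This is impossible. Thus the apex of $t$ is a hole, and by symmetry we may take it to be $b$.

*Step 2: two special triangulations.* Let $C$ be the triangulation just after the first flip at $\alpha_0$. It still contains the loop $\beta_0$ around $a$, and the triangle outside this loop has third corner $b$. As $C$ has no ear, every outer arc has apex $b$ in $C$.

In particular, the intermediate apex of $\alpha_{n-1}$ is $b$. Let $C'$ be the triangulation just before the second flip at $\alpha_{n-1}$. By symmetry, $C'$ has a loop around $a$ at $v_{n-1}$, and every outer arc has apex $b$ in $C'$. It follows that $C$ precedes $C'$, and that no flip between them is at $\alpha_0$ or $\alpha_{n-1}$.

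When $\alpha_0$ and $\alpha_1$ both have apex $b$, let $R$ be the possibly empty region between their triangles at $v_0$. It is bounded by two arcs from $v_0$ to $b$. It contains $a$ in $C$ but not in $C'$. So there is a flip at $\alpha_1$ between $C$ and $C'$, besides one before $C$ and one after $C'$. The same is true for $\alpha_{n-2}$.

If either arc had four flips, contracting it and applying (W) to $\alpha_0$ or $\alpha_{n-1}$ would give six absorbed flips. So both have exactly three.

*Step 3: the position of the hole $b$.* The last flip at $\alpha_1$ changes its apex from $b$ to $v_1$. It therefore introduces the arc $\beta_1$ of $B_n^+$, which bounds a bigon around $b$ together with $\alpha_0$.

The second flip at $\alpha_0$ comes later and creates a loop at $v_0$. It is the only remaining flip in this bigon, because $\alpha_0$ absorbs all such flips. By (F2), the hole $b$ has apex $v_0$ until then. So this hole lies in $R$ just before the last flip at $\alpha_1$, and hence also in $C'$.

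By symmetry, in $C$ the hole $b$ lies between the triangles on $\alpha_{n-2}$ and $\alpha_{n-1}$ at $v_{n-1}$, and so outside $R$. Between $C$ and $C'$, the region $R$ thus loses the hole $a$ and gains the hole $b$. But it is changed by a single flip, which either enlarges or shrinks it. This is a contradiction. ∎

## 6. Lower bounds for several boundary curves

For a finite non-empty set of numbers, write $\operatorname{mid}$ for the average of its minimum and its maximum. If every value changes by at most $\eta$, so does $\operatorname{mid}$. We also use the following observation.

**(M)** If a non-empty set of values stays fixed and one further value changes by at most $1$, then $\operatorname{mid}$ changes by at most $1/2$.

Indeed, as that value varies continuously, at most one of the minimum and the maximum moves at any time.

### 6.1. Measuring progress on one curve

Let $\Sigma$ be as in Theorem 1.3, let $\gamma$ be a boundary curve with $n$ vertices, and let $T$ be a triangulation. In this subsection, "parallel" and "exposed" refer to $\gamma$.

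Every exposed vertex carries at least one end of a non-parallel arc. Let $X(T)$ be the set of those that carry at least two. This set is non-empty: otherwise the triangles just outside the exposed arcs would close up around an interior vertex, and $\Sigma$ would be a once-punctured disc.

For an exposed vertex $x$, define $T_x\in\mathcal{MF}(\Gamma_n)$ as follows. Keep the parallel arcs of $T$, join $c$ to every exposed vertex, and give the hole the apex $x$. If an exposed arc joins $x$ to $x'$, then $d(T_x,T_{x'})\le1$. Set
$$
h_\gamma(T)=\operatorname{mid}\{d(T_x,A_n^+):x\in X(T)\}.
$$
This is a function on $\mathcal{MF}(\Sigma)$.

**Lemma 6.1.** *Consider a flip with quadrilateral $Q$.*

1. *It changes $h_\gamma$ by at most $1$.*
2. *It does not change $h_\gamma$ if no side of $Q$ is parallel, or if exactly one is and that side is a loop.*
3. *If exactly one side is parallel, it changes $h_\gamma$ by at most $1/2$, with one possible exception: the opposite side is a loop that bounds, together with $\gamma$, a cylinder containing $Q$ and no interior vertex.*

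*Proof.* Let $X$ and $X'$ be the sets before and after the flip. Only corners of $Q$ can enter or leave them. A corner on $\gamma$ between two non-parallel sides belongs to both sets. If three sides are parallel then so is the fourth, which leaves the following cases.

*No parallel side.* Neither $X$ nor any $T_x$ changes.

*Four parallel sides, or exactly two adjacent ones.* Here $X=X'$. In the second case, the common corner of the two sides carries at most one non-parallel end in this position, and is unexposed when it carries none. For each $x\in X$, the triangulation $T_x$ changes by one flip.

*Exactly two opposite parallel sides.* These sides are exposed, and the parallel arcs do not change. The ends of the old diagonal belong to $X$, and those of the new diagonal belong to $X'$. So each element of either set is equal, or joined by an exposed arc, to an element of the other. The minimum and the maximum each change by at most $1$.

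*Exactly one parallel side.* This side is exposed, and again the parallel arcs do not change. If it is a loop, there is only one exposed vertex and $h_\gamma$ is unchanged. Otherwise, let $x$ be its endpoint on the old diagonal and $x'$ its other endpoint. With $S=X\cap X'$, we have $X=S\cup\{x\}$ and $X'=S\cup\{x'\}$. So the change is at most $1$, and at most $1/2$ by (M) if $S$ is non-empty.

If $S$ is empty, then before the flip $x$ carries exactly two non-parallel ends and every other exposed vertex carries one. The triangles outside the other exposed arcs then form a chain from one side of $Q$ around to the opposite side. Together with $Q$ and the discs covered by the exposed arcs, they form the cylinder described in (3). ∎

### 6.2. Adding up

*Proof of Theorems 1.3 and 1.1.* We claim that a flip changes $\sum_\gamma h_\gamma$ by at most $1$. This is clear if the sides of its quadrilateral are parallel to at most one curve. Otherwise two opposite sides are parallel to different curves, and the other two sides are parallel to none. If one of the parallel sides is a loop, the corresponding function does not change. If neither is a loop, each of the two functions changes by at most $1/2$. This proves the claim.

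Triangulate a copy of $\Sigma$ with one vertex on each boundary curve. To its $i$-th boundary curve, glue the triangulated polygon covered by the loop of $A_{n_i}^-$, gluing nothing if $n_i=1$. Call the result $U$, and define $V$ in the same way from the $A_{n_i}^+$. Then
$$
d(U,V)\ge\sum_\gamma\big(h_\gamma(U)-h_\gamma(V)\big)=\sum_i d(A_{n_i}^-,A_{n_i}^+).
$$
Theorem 1.3 follows from Theorem 4.1. Together with Theorem 3.4, it gives Theorem 1.1. ∎

*Proof of the lower bound in Theorem 1.2.* Number the curves so that $n_2=M$. For boundary arcs $\alpha$ of $\gamma_1$ and $\alpha'$ of $\gamma_3$, let $T^{\alpha,\alpha'}$ be obtained by contracting all other arcs of these two curves. It is a triangulation of $\Pi_M$, with $a=\gamma_1$ and $b=\gamma_3$. It depends on $\alpha$ and $\alpha'$ only through the exposed arcs that cover them. Set
$$
g(T)=\operatorname{mid}_{\alpha}\ \operatorname{mid}_{\alpha'}\ \delta\big(T^{\alpha,\alpha'},B_M^+\big).
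$$
A flip changes $g$ by at most $1$. We claim that the same holds for $g+h_{\gamma_1}+h_{\gamma_3}$. Consider the sides of its quadrilateral.

If no side is parallel to $\gamma_1$ or $\gamma_3$, only $g$ changes. If there is a side parallel to each, the flip is absorbed or becomes free in every $T^{\alpha,\alpha'}$. Then $g$ does not change, and the previous proof bounds the other two terms.

It remains to consider sides parallel to just one of these curves, say $\gamma$. The function $h$ of the other curve does not change. There are four cases.

- If at least two sides are parallel to $\gamma$, one of them collapses in every $T^{\alpha,\alpha'}$. So $g$ does not change.
- If exactly one side is parallel to $\gamma$ and it is a loop, $h_\gamma$ does not change.
- In the exceptional case of Lemma 6.1(3), the cylinder contracts to a copy of $\Gamma_1$. So $g$ does not change, by (F2).
- Otherwise $h_\gamma$ changes by at most $1/2$, and the parallel side is exposed and not a loop. The flip is absorbed whenever the retained arc of $\gamma$ is not covered by this side, and such arcs exist. All retained arcs that it does cover give the same contraction. Applying (M) to the outer or the inner $\operatorname{mid}$ shows that $g$ changes by at most $1/2$.

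This proves the claim. Build $U$ from $B_M^-$ by gluing to its holes the polygons covered by the loops of $A_{n_1}^-$ and $A_{n_3}^-$. Build $V$ likewise from $B_M^+$, $A_{n_1}^+$ and $A_{n_3}^+$. All three functions vanish at $V$. Theorems 4.1 and 5.1, and the inequality $D(n)\ge5n/2-3$, give
$$
d(U,V)\ge3M-12+D(n_1)+D(n_3)\ge\tfrac52N+\tfrac12M-18 .\qquad∎
$$

## 7. Consequences and further questions

Parlier and Pournin expected new growth rates to appear when several boundary curves receive vertices. For cylinders this does not happen: the diameter is $\frac52(p+q)+O(1)$, however the vertices are distributed. For pairs of pants it does, because $M/N$ can approach any number between $1/3$ and $1$.

**Corollary 7.1.** *Every number in $[8/3,3]$ is the limit of $\operatorname{diam}\mathcal{MF}(\Sigma)/N$ along a sequence of pairs of pants. With $n$ vertices on each boundary curve, the diameter is $8n+O(1)$.*

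We have not determined the additive constant in Theorem 1.2. Nor do we know the asymptotic diameter when four or more curves all carry many vertices. Our two sharp results fit a common formula, which suggests the following.

**Question 7.2.** Consider a sphere with $k\ge2$ boundary curves carrying $n_1\le\dots\le n_k$ vertices, $N$ in all. Is the diameter of its modular flip-graph
$$
3N-\tfrac12(n_1+n_2)+O_k(1)\,?
$$

Theorems 1.1 and 1.2 give a positive answer for $k=2$ and $k=3$.
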